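\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Zp}[1]{\mathbb{Z}/#1\mathbb{Z}}
\DeclareMathOperator{\sign}{sign}

\title[Complete intersections with $S^1$-action in dimension six]{A short proof of the classification of $6$-dimensional complete intersections with $S^1$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dessai and Wiemeler showed that the complex projective space and the quadric are the only $6$-dimensional complete intersections with a smooth non-trivial $S^1$-action. We give a short proof of this theorem and of the more general obstruction behind it. The argument compares two quadratic polynomials and needs no equivariant index theory.
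\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the theory of transformation groups is that a smooth circle action restricts the Pontrjagin classes of a manifold with small cohomology. The best known example is Petrie's conjecture on homotopy complex projective spaces \cite{Pe72}. Complete intersections of odd complex dimension are close relatives of these manifolds, since in even degrees they have the rational cohomology ring of a projective space.

In complex dimension at least two, only projective spaces and quadrics among complete intersections have infinitely many holomorphic automorphisms \cite[Theorem 3.1]{Be13}. Dessai and Wiemeler proved a smooth counterpart in real dimension six.

\begin{theorem}[{\cite[Theorem 1.3]{DeWi17}}]\label{main}
Up to diffeomorphism, the complete intersections $X_3(d_1,\dots,d_r)$ which carry a smooth non-trivial $S^1$-action are precisely $X_3(1)=\C P^3$ and the quadric $X_3(2)$.
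\end{theorem}

They derived it from an obstruction for $6$-manifolds with $b_2=1$ and non-positive first Pontrjagin class (see Theorem \ref{general}). The purpose of this note is to give a simpler proof of both statements in their full generality.

For Hamiltonian actions Theorem \ref{main} also follows from Tolman's work \cite{To10}, and Lindsay \cite{Li24} has studied the symplectic problem in higher dimensions. Han, Li, Liu and Shen \cite{HLLS26} recently applied the obstruction to Calabi--Yau threefolds with $b_2=1$, and constructed a circle action on one with $b_2=2$. For general smooth actions we know of no proof other than the original one.

That proof treats three fixed point configurations separately. It uses explicit Atiyah--Bott--Berline--Vergne residues, the fixed point formula and rigidity of the equivariant signature, and a case study of divisibilities among the weights at isolated fixed points. None of these is needed here. Our main observation is that the equivariant Thom class of a fixed surface and the equivariant first Pontrjagin class are both quadratic polynomials in one variable. We evaluate the second polynomial at the root of the first which is closest to the origin. The resulting identity (\ref{key}) exhibits the first Pontrjagin class as positive, whether the rest of the fixed point set is a surface or a pair of points.

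Several ingredients come from earlier work, although we prove them below. The description of the fixed point components in Lemma \ref{ring} is \cite[Proposition 4.3]{DeWi17}, and goes back to the theory of cohomology projective spaces \cite{Br72,Hs75}. Writing equivariant classes as polynomials is a standard device in that theory (cf.\ also \cite{Ma81}). Lemma \ref{smith} is a shortened form of \cite[Proposition 5.1 and Corollary 5.2]{DeWi17}. Lemma \ref{null} is a variant of \cite[Lemma 6.1]{DeWi17} in which a bound on $b_2$ replaces the hypothesis on the signature; this makes it apply to all configurations at once. The idea of comparing normal weights by means of a vanishing Euler class appears in \cite[Section 6.2]{DeWi17}, and sums of squared weights are compared for torus actions in \cite[Section 7]{DeWi17}.

The note is organized as follows. Section \ref{sec:ci} collects the required invariants of complete intersections. In Section \ref{sec:six} we state the general obstruction and deduce Theorem \ref{main}. Section \ref{sec:loc} describes the cohomology of the fixed point set, and Section \ref{sec:prep} contains two lemmas on submanifolds of codimension two. The obstruction is proved in Section \ref{sec:proof}.

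\section{Invariants of complete intersections}\label{sec:ci}

Let $M=X_3(d_1,\dots,d_r)\subset\C P^{3+r}$ be a transversal intersection of hypersurfaces of degrees $d_1,\dots,d_r$. After discarding linear equations we may assume that all $d_j\geq 2$, with $r=0$ corresponding to $\C P^3$. Let $x$ be the hyperplane class, and let $[\;\;]_M$ denote evaluation on the fundamental cycle. The following facts are classical (cf.\ \cite{Hi54}). The manifold $M$ is simply connected, its homology is torsion-free, $H^2(M;\Z)=\Z x$, $[x^3]_M=\prod_j d_j$, and
\[
c(M)=(1+x)^4\prod_j\frac{1+x}{1+d_jx},\qquad p_1(M)=\Big(4-\sum_j(d_j^2-1)\Big)x^2 .
\]

\begin{lemma}\label{ci}
If $M$ is neither $\C P^3$ nor the quadric, then $p_1(M)$ is a negative multiple of $x^2$ and $\chi(M)\leq0$.
\end{lemma}

\begin{proof}
Put $e_j=d_j-1\geq1$ and $h(s)=\prod_j(1-e_js)^{-1}=\sum_k h_ks^k$. By assumption $h_1=\sum_je_j\geq2$. Since $d_j^2-1\geq 3e_j$, the first claim follows.

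We have $c(M)=(1+x)^4\,h\big(-x/(1+x)\big)$, so $c_3(M)=(4-3h_1+2h_2-h_3)x^3$. The number $h_3-2h_2+h_1$ is the coefficient of $s^3$ in $(1-s)^2h(s)$. For $r=1$ it equals $e_1(e_1-1)^2\geq 0$. For $r\geq2$ it is non-negative because each series $(1-s)/(1-e_js)$ has non-negative coefficients. Hence $\chi(M)=[c_3(M)]_M\leq(4-2h_1)[x^3]_M\leq0$.
\end{proof}

\section{$S^1$-actions in dimension six}\label{sec:six}

The last sentence of the following theorem is \cite[Theorem 3.3]{DeWi17}.

\begin{theorem}\label{general}
Let $M$ be a closed connected oriented smooth $6$-manifold whose homology is torsion-free. Suppose that $b_1(M)=0$, that $H^2(M;\Z)$ is generated by a class $x$ with $x^3\neq0$, and that $p_1(M)=\rho x^2$ with $\rho\leq0$. Then every smooth non-trivial $S^1$-action on $M$ has exactly four fixed points. In particular, there is no such action if $\chi(M)<4$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
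Circle subgroups of $SU(4)$ and $SO(5)$ act non-trivially on $\C P^3$ and on the quadric, respectively. By Section \ref{sec:ci}, every other complete intersection of dimension six satisfies the hypotheses of Theorem \ref{general} and has $\chi<4$.
\end{proof}

From now on $M$ is as in Theorem \ref{general} and carries a smooth non-trivial $S^1$-action. Dividing by the kernel, we assume that the action is effective. Coefficients are rational unless indicated otherwise.

\section{Localization in equivariant cohomology}\label{sec:loc}

For a closed smooth $S^1$-manifold $Y$ let $H^*_{S^1}(Y)=H^*(ES^1\times_{S^1}Y)$. This is an algebra over $H^*(BS^1)=\Q[z]$. We write $b$ and $b_{\ev}$ for the sum of all Betti numbers and of the even ones. We shall use the following standard facts (cf.\ \cite[Sections 2 and 3]{AtBo84} and \cite[Chapter III]{Br72}).

\begin{itemize}
\item[(A)] The restriction $H^*_{S^1}(Y)\to H^*(Y^{S^1})[z]$ becomes an isomorphism after inverting $z$.
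\item[(B)] One has $\chi(Y^{S^1})=\chi(Y)$ and $b(Y^{S^1})\leq b(Y)$. For every prime $p$ one has $b(Y^{\Zp p};\Zp p)\leq b(Y;\Zp p)$.
\item[(C)] A closed invariant submanifold $F\subset M$ of codimension $k$ with oriented normal bundle has a Thom class $\tau_F\in H^k_{S^1}(M)$. It restricts to the Poincar\'e dual of $F$ in $H^k(M)$, to the equivariant Euler class of the normal bundle on $F$, and to zero on $M\setminus F$.
\end{itemize}

The Gysin sequence of the circle bundle $ES^1\times M\to ES^1\times_{S^1}M$ reads
\begin{equation}\label{gysin}
H^{j-2}_{S^1}(M)\xrightarrow{\;z\;}H^j_{S^1}(M)\longrightarrow H^j(M)\longrightarrow H^{j-1}_{S^1}(M).
\end{equation}
Since $b_1(M)=0$, it gives $H^1_{S^1}(M)=0$, and therefore $x$ lifts to a class $\bar x\in H^2_{S^1}(M)$. Restricting to the fixed point set and setting $z=1$ defines a ring homomorphism
\[
\varphi\colon H^{\ev}_{S^1}(M)\longrightarrow H^{\ev}(M^{S^1}).
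\]
Put $u=\varphi(\bar x)$. On a component $Z$ of $M^{S^1}$ we have $u|_Z=a_Z+x|_Z$ for some $a_Z\in\Q$. Adding a multiple of $z$ to $\bar x$ shifts all the $a_Z$ by the same constant. Each $Z$ is orientable and of even dimension, since the action makes its normal bundle complex.

\begin{lemma}\label{ring}
\begin{enumerate}
\item The classes $1,u,u^2,u^3$ form a basis of $H^{\ev}(M^{S^1})$.
\item If $k\leq 3$ and $\alpha\in H^{2k}_{S^1}(M)$ restricts to $cx^k\in H^{2k}(M)$, then $\varphi(\alpha)-cu^k$ is a polynomial in $u$ of degree less than $k$.
\item The numbers $a_Z$ are pairwise distinct. If $\dim Z=2l$, then restriction to $Z$ induces an isomorphism $\Q[u]/(u-a_Z)^{l+1}\cong H^{\ev}(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poincar\'e duality $1,x,x^2,x^3$ is a basis of $H^{\ev}(M)$. Induction on the degree in (\ref{gysin}) shows that $1,\bar x,\bar x^2,\bar x^3$ generate $H^{\ev}_{S^1}(M)$ over $\Q[z]$, and gives (2).

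These generators are free. Indeed, suppose that $\sum_{i\leq j}c_i(z)\bar x^i=0$ with $j\leq3$. Multiplying by $\bar x^{3-j}$ and integrating over the fiber $M$ yields $c_j(z)[x^3]_M=0$, so $c_j=0$. By (A), $\varphi$ induces an isomorphism $H^{\ev}_{S^1}(M)/(z-1)\cong H^{\ev}(M^{S^1})$. This proves (1).

In particular, $u$ generates the algebra $\prod_ZH^{\ev}(Z)$. Thus polynomials in $u$ separate the components, so the $a_Z$ are distinct. Also $x|_Z$ generates $H^{\ev}(Z)$. Since $H^{2l}(Z)\neq0$, this proves (3).
\end{proof}

\section{Preparations for the proof of Theorem \ref{general}}\label{sec:prep}

\begin{lemma}\label{smith}
Let $p$ be a prime and $F$ a $4$-dimensional component of $M^{\Zp p}$. Then $F$ is orientable and $b_2(F)\leq2$.
\end{lemma}

\begin{proof}
The circle acts on $W=M^{\Zp p}$ with fixed point set $M^{S^1}$. By (B), universal coefficients and the absence of torsion,
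\[
b(M^{S^1})\leq b(W)\leq b(W;\Zp p)\leq b(M;\Zp p)=b(M).
\]
The three spaces have the same Euler characteristic, and $2b_{\ev}=b+\chi$. So the same chain holds for $b_{\ev}$. Both ends then equal $4$ by Lemma \ref{ring}(1), whence $b_{\ev}(W)=b_{\ev}(W;\Zp p)=4$.

For $p=2$ this forces $b_4(F)=b_4(F;\Zp2)=1$, so $F$ is orientable. For odd $p$ the action of $\Zp p$ orients the normal bundle of $F$, with the same conclusion. Finally, $2+b_2(F)=b_{\ev}(F)\leq4$.
\end{proof}

\begin{lemma}\label{null}
Let $F\subset M$ be a closed connected oriented $4$-dimensional submanifold with $b_2(F)\leq2$. Then its Poincar\'e dual vanishes in $H^2(M)$.
\end{lemma}

\begin{proof}
Let $\kappa x$ be the dual class and suppose that $\kappa\neq0$. Then $[x^2]_F=\kappa[x^3]_M\neq0$, and we may orient $F$ so that this number is positive. The intersection form of $F$ has rank at most two and takes a positive value, so $\sign(F)\geq0$. On the other hand, the normal bundle has Euler class $\kappa x|_F$, and Hirzebruch's signature theorem gives
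\[
3\sign(F)=[p_1(F)]_F=(\rho-\kappa^2)[x^2]_F<0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:proof}

By Lemma \ref{ring}(3), a $4$-dimensional component $N$ of $M^{S^1}$ would have $b_2(N)=1$ and $[x^2]_N\neq0$, contrary to Lemma \ref{null}. If all fixed points are isolated, then there are four of them by Lemma \ref{ring}(1), and $\chi(M)=4$ by (B). It remains to exclude fixed surfaces.

So suppose that $X$ is a $2$-dimensional component of $M^{S^1}$, and choose $\bar x$ such that $a_X=0$. By Lemma \ref{ring}, $u|_X=x|_X\neq0$, and the rest of $M^{S^1}$ consists of two points or of one surface. In the first case let $a\neq b$ be the values of $u$ at the two points, labelled so that $|a|\leq|b|$. In the second case let $a=b$ be the value of $u$ at a point of the surface. In both cases $ab\neq0$, and a polynomial in $u$ which vanishes on $M^{S^1}\setminus X$ is divisible by $(u-a)(u-b)$. Let $Z$ be the component with $a_Z=a$, and let $w$ be the sum of the squares of its normal weights.

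\subsection{The normal weights}
The normal bundle of $X$ is a sum $L_1\oplus L_2$ of equivariant complex line bundles with weights $m\geq n\geq1$. (For $m=n$ we use that complex bundles over a surface split.) The weights are coprime because the action is effective. Put $y_i=c_1(L_i)\in H^2(X)$.

\begin{lemma}\label{weights}
We have $m=n$ or $y_2=0$. Moreover $w\geq m^2+n^2$, and the inequality is strict if $Z$ is a point.
\end{lemma}

\begin{proof}
There are two normal weights at $Z$ if $Z$ is a surface, and three if it is a point. This settles the case $m=n=1$.

Suppose that $m>1$, and let $p$ be a prime dividing $m$. The component $F$ of $M^{\Zp p}$ which contains $X$ is $4$-dimensional, with $TF|_X=TX\oplus L_1$. The group $\Zp m$ acts trivially on this bundle, hence on the connected manifold $F$.

By Lemmas \ref{smith} and \ref{null}, $\tau_F$ is defined and restricts to zero in $H^2(M)$. So $\varphi(\tau_F)$ is a constant by Lemma \ref{ring}(2). Its restriction to $X$ is $\pm(n+y_2)$. Therefore $y_2=0$ and $\varphi(\tau_F)=\pm n$. As this constant is not zero, (C) shows that $Z\subset F$ and that the weight normal to $F$ along $Z$ is $\pm n$. The other normal weights of $Z$ are tangent to $F$, so they are non-zero multiples of $m$. Hence $w\geq n^2+m^2$ if $Z$ is a surface, and $w\geq n^2+2m^2$ if $Z$ is a point.
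\end{proof}

\subsection{Two quadratic polynomials}
By Lemma \ref{ring}(2), $\varphi(\tau_X)$ is a polynomial in $u$ of degree at most two. It vanishes on $M^{S^1}\setminus X$ and restricts to $(m+y_1)(n+y_2)$ on $X$. Hence
\[
\varphi(\tau_X)=mn\Big(1-\frac ua\Big)\Big(1-\frac ub\Big).
\]
Comparing the parts in $H^2(X)$, we obtain
\begin{equation}\label{thom}
\frac{y_1}m+\frac{y_2}n=-\Big(\frac1a+\frac1b\Big)x|_X .
\end{equation}

Again by Lemma \ref{ring}(2), $\varphi$ maps the equivariant first Pontrjagin class of $TM$ to a polynomial $P(u)=\rho u^2+\beta u+\gamma$. Restriction to a point of $Z$ gives $P(a)=w$. Restriction to $X$ gives
\[
\gamma+\beta\,x|_X=(m+y_1)^2+(n+y_2)^2=m^2+n^2+2m^2\Big(\frac{y_1}m+\frac{y_2}n\Big),
\]
where the last step uses that $m=n$ or $y_2=0$. Since $x|_X\neq0$, equation (\ref{thom}) shows that $\gamma=m^2+n^2$ and $\beta=-2m^2(1/a+1/b)$. The equation $P(a)=w$ now becomes
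\begin{equation}\label{key}
\rho\,a^2=\big(w-m^2-n^2\big)+2m^2\Big(1+\frac ab\Big).
\end{equation}

The first summand is non-negative by Lemma \ref{weights}, and the second is non-negative because $|a|\leq|b|$. If $Z$ is a point, the first summand is positive. If $Z$ is a surface, then $a=b$ and the second is positive. This contradicts $\rho\leq0$ and proves Theorem \ref{general}.\qed

\begin{remark}
For $m=n=1$ the derivation of (\ref{key}) does not use the sign of $\rho$, so the identity can be checked on the homogeneous examples. The linear action on $\C P^3$ with weights $(0,0,1,1)$ has $a=b=\pm1$ and $w=2$, which gives $\rho=4$. The standard subgroup $SO(2)\subset SO(5)$ fixes a conic and two points in the quadric. Here $a=-b=\pm1$ and $w=3$, which gives $\rho=1$. Both values agree with Section \ref{sec:ci}.
\end{remark}

\end{document}
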